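\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\title{Codimension-one involutions on tori by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doubling arguments are used to give a short proof of the topological classification of locally linear involutions on the $n$-torus with fixed point set of codimension one. The complete invariant is the fixed point set together with a marking of its first homology. The marking is absent from the original statement, due to Edmonds, and cannot be omitted in any dimension $n\ge 4$.
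\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the classification, up to equivariant homeomorphism, of locally linear involutions on the torus $T^n$ whose fixed point set has codimension one. The problem was treated in all dimensions by A.~L.~Edmonds \cite{E}, whose statement needs a correction. The circle has only one such involution, so we assume $n\ge2$, and we write $m=n-1$ throughout.

Two linear involutions serve as models. Exchanging two coordinates of $\bR^n/\bZ^n$ fixes one copy of $T^m$, and changing the sign of one coordinate fixes two. In both cases each fixed torus has an invariant neighborhood $T^m\times[-1,1]$, on which the involution is $(y,s)\mapsto(y,-s)$.

Edmonds showed that in general the fixed point set $F$ consists of one or two $\bZ[\bZ^m]$-homology tori, and that all of these occur. He calls the number of components the \emph{Type}. Theorems 5.2 and 5.4 of \cite{E} assert in addition that $F$ determines the action. \emph{This last assertion is false for every $n\ge4$ and for both Types} (Proposition \ref{prop:example}). The missing datum is the homomorphism
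\[
\mu\colon H_1(F)\longrightarrow H_1(\text{orbit space})\cong\bZ^m,
\]
which we call the marking. We will prove that the marked fixed point set is a complete invariant, and that every marked homology torus, or marked pair of homology tori, occurs (Theorem \ref{thm:main}). This contains the description and the realization of fixed point sets in \cite{E}. It also gives the uniqueness assertion in exactly the cases where that assertion is true (Corollary \ref{cor:count}).

The argument of \cite{E} treats the two Types separately. It uses Smith theory, both existence and uniqueness of the plus construction, the homology structure sets of Jahren and Kwasik \cite{JK}, and the structure set of a twisted $I$-bundle. The closest later work is that of Davis and Hillman \cite{DH1,DH2}, who classify compact aspherical manifolds with free abelian fundamental group by means of Poincar\'e pairs, the algebraic surgery sequence and the Farrell--Jones conjecture. Their results could be substituted for our Section \ref{sec:fillings}. They also show that an aspherical $4$-manifold with group $\bZ^3$ is not determined by its boundary \cite[\S6]{DH2}. Doubling their examples gives the failure just mentioned for $n=4$ and Type 2.

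Here both Types, and all $n\ge4$, are handled at once, and no structure set or surgery obstruction is computed. We quote three classical theorems: the rigidity of two \emph{closed} flat manifolds, the $s$-cobordism theorem, and the existence of the plus construction. For uniqueness, two orbit spaces with the same marked boundary are glued to form a circle bundle over $T^m$, and the associated disk bundle is an $s$-cobordism between them. For existence, a homology torus is exhibited as the mirror of a reflection of $T^m\times\bR$, and a compact piece of this action is inserted into a linear model.

\section{Orbit spaces of involutions}

Manifolds are topological, homology is integral unless otherwise indicated, and $DW$ denotes the double of $W$ along its boundary.

\begin{defn}
A \emph{homology torus} (in full, a $\bZ[\bZ^m]$-homology $m$-torus) is a closed connected $m$-manifold $X$ with $H_1(X)\cong\bZ^m$ whose universal abelian cover is acyclic. It has the homology of $T^m$, and so is orientable.
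\end{defn}

\begin{defn}
A \emph{marking} of a closed $m$-manifold $F$ is a homomorphism $\mu\colon H_1(F)\to\bZ^m$ such that the associated $\bZ^m$-covering $\wt F$ has exactly two components, both acyclic. Marked manifolds are \emph{isomorphic} if a homeomorphism matches their markings up to an automorphism of $\bZ^m$.
\end{defn}

Over a component $X$ of $F$, the components of $\wt F$ correspond to the cosets of $\mu(H_1(X))$. The fundamental group of each is perfect and contains the commutator subgroup of $\pi_1(X)$, so it equals that subgroup. Thus $\mu$ is injective on $H_1(X)$, and the marked manifolds are precisely the following.
\begin{itemize}
\item[] \emph{Type 2.} $F=X\sqcup Y$ is a pair of homology tori, and $\mu$ restricts to an isomorphism on each of $H_1(X)$ and $H_1(Y)$.
\item[] \emph{Type 1.} $F$ is a homology torus, and $\mu$ is injective with image of index two.
\end{itemize}

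\begin{defn}
A \emph{filling} of $(F,\mu)$ is a compact connected aspherical $n$-manifold $W$ with $\partial W=F$, together with an identification $\pi_1(W)=\bZ^m$ under which the inclusion of $F$ induces $\mu$.
\end{defn}

Now let $\tau$ be a locally linear involution on $T^n$ whose fixed point set $F$ is nonempty and everywhere of codimension one (see Remark \ref{rem:smith}). Near a fixed point $\tau$ is a reflection. Hence $\tau$ reverses orientation, and $W=T^n/\tau$ is a compact manifold with boundary $F$.

\begin{lemma}[Recovering the action]\label{lem:recover}
Let $\wh W\to W$ be the orientation double cover, with deck transformation $\sigma$. Then $T^n$ is obtained from $\wh W$ by identifying $x$ with $\sigma x$ for all $x\in\partial\wh W$, and $\tau$ is induced by $\sigma$. In particular, involutions with homeomorphic orbit spaces are equivalent.
\end{lemma}

\begin{proof}
Cut $T^n$ open along $F$. The result is an oriented manifold on which $\tau$ acts freely, reversing orientation, with quotient $W$. It is therefore $\wh W$. A homeomorphism of orbit spaces lifts equivariantly to the orientation covers.
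\end{proof}

\begin{prop}[The orbit space is a filling]\label{prop:orbit}
The manifold $W$ is aspherical, $\pi_1(T^n)\to\pi_1(W)$ is onto, $\pi_1(W)\cong\bZ^m$, and $H_1(F)\to H_1(W)\cong\bZ^m$ is a marking.
\end{prop}

\begin{proof}
On the double $D\wh W$, the involution that acts by $\sigma$ on each half is free, with quotient $DW$. Its composite with the exchange of the two halves is also free, and by Lemma \ref{lem:recover} has quotient $T^n$. So $DW$ and $T^n$ have a common covering, and $DW$ is aspherical. Folding retracts $DW$ onto $W$, so $W$ is aspherical too.

A loop in $W$ based at a point of $F$ can be pushed into the interior except at its ends, and then lifts to a loop in $T^n$. Thus $\pi_1(W)$ is a quotient of $\bZ^n$. It is torsion-free because $W$ is an aspherical manifold. Hence $W\simeq T^k$ for some $k$. Let $\wt F$ be the boundary of the universal cover $\wt W$. Poincar\'e duality gives
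\[
\wt H_i(\wt F)\cong H_{i+1}(\wt W,\wt F)\cong H_c^{m-i}(\wt W)\cong H_c^{m-i}(\bR^k),
\]
which is $\bZ$ for $i=m-k$ and zero otherwise.

Suppose $\wt F$ were connected. Then $F$ would be connected and $\pi_1(F)\to\pi_1(W)$ onto. By van Kampen's theorem the fold $DW\to W$ would be an isomorphism on $\pi_1$, hence a homotopy equivalence. This is impossible, since $H_n(DW;\bZ_2)\ne0$ and $H_n(W;\bZ_2)=0$. So $\wt H_0(\wt F)\ne0$. It follows that $k=m$ and that $\wt F$ has two components, both acyclic.
\end{proof}

The folding retraction is used in \cite{E}, in the universal cover. The duality computation is standard; compare \cite{DH1}.

\begin{remark}\label{rem:smith}
It suffices to assume that one component of $F$ has codimension one. Here, and only here, we need Smith theory, and the argument is that of \cite[\S2]{E}. Given a component $F_x$ containing $x$, lift $\tau$ to an involution of $\bR^n$ fixing a point over $x$. The fixed set of the lift is $\bZ_2$-acyclic \cite[Chapter III]{B}. It covers $F_x$ regularly, and the deck group consists of the translations commuting with the lift, that is, of the subgroup $A\subset H_1(T^n)$ fixed by $\tau$. So $H_*(F_x;\bZ_2)\cong H_*(A;\bZ_2)$, and $\dim F_x$ is the rank of $A$, which does not depend on $x$.
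\end{remark}

\section{Fillings of homology tori}\label{sec:fillings}

In this section $n\ge4$. We use the following three theorems, in which $K$ is the Klein bottle. The groups that occur are good in the sense of \cite{FQ}.

\begin{itemize}
\item[(R)] \emph{Rigidity.} Let $M_0$ be $T^n$ or $T^{n-2}\times K$, and let $M$ be a closed aspherical $n$-manifold. Every isomorphism $\pi_1(M)\to\pi_1(M_0)$ is induced by a homeomorphism. See \cite{FH} for $n\ge5$ and \cite[11.5]{FQ} for $n=4$.

\item[(S)] \emph{The $s$-cobordism theorem.} Let $B$ be a compact $(n+1)$-dimensional $h$-cobordism with free abelian fundamental group, which is a product between the boundaries of its two ends. Then that product structure extends over $B$. See \cite[Essay III]{KS} and \cite[7.1A]{FQ}; the Whitehead group vanishes by \cite{BHS}.

\item[(P)] \emph{The plus construction.} Let $M$ be a compact connected orientable $n$-manifold such that $H_1(M)$ is free abelian and the commutator subgroup of $\pi_1(M)$ is perfect. There are a compact $n$-manifold $M^+$ with $\partial M^+=\partial M$ and a map $M\to M^+$, the identity on the boundary, which induces abelianization on $\pi_1$ and a homology isomorphism of universal abelian covers. See \cite[11.1A and 11.2]{FQ}.
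\end{itemize}

Let $B_2=T^m\times D^2$, and let $B_1$ be the product of $T^{m-1}$ with the solid Klein bottle. These are disk bundles over $T^m$, with boundaries $T^n$ and $T^{n-2}\times K$ respectively.

\begin{lemma}[Union of two fillings]\label{lem:union}
Let $W$ and $W'$ be fillings of the same marked manifold $(F,\mu)$, of Type $j$. Then $M=W\cup_FW'$ can be identified with $\partial B_j$ in such a way that the inclusions of $W$ and $W'$ into $B_j$ are homotopy equivalences.
\end{lemma}

\begin{proof}
The identifications of $H_1(W)$ and $H_1(W')$ with $\bZ^m$ agree on $H_1(F)$. By the Mayer--Vietoris sequence for $H^1(\,\cdot\,;\bZ^m)$, they extend to a homomorphism $p\colon\pi_1(M)\to\bZ^m$. The corresponding cover $\wt M$ is the union of the contractible manifolds $\wt W$ and $\wt W'$ along $\wt F$, so it is homotopy equivalent to the suspension of $\wt F$. Now $\wt F$ has two acyclic components, and the suspension of an acyclic space is contractible. Therefore $\wt M\simeq S^1$.

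Thus $M$ is aspherical, and there is an extension
\[
1\longrightarrow\bZ\longrightarrow\pi_1(M)\stackrel{p}{\longrightarrow}\bZ^m\longrightarrow1,
\]
split by $\pi_1(W)$. An element of $\bZ^m$ acts on the kernel $H_1(\wt M)\cong\wt H_0(\wt F)$ by $-1$ exactly when it exchanges the components of $\wt F$. So the action is trivial in Type 2. In Type 1, for a suitable basis of $\bZ^m$, only the last basis element acts nontrivially. In either case $p$ is isomorphic to the homomorphism $\pi_1(\partial B_j)\to\pi_1(B_j)$.

By (R), this isomorphism is induced by a homeomorphism $M\to\partial B_j$. The inclusions of $W$ and $W'$ into $B_j$ are then isomorphisms on $\pi_1$, and all three spaces are aspherical.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:unique}
Any two fillings of $(F,\mu)$ are homeomorphic by a homeomorphism that is the identity on $F$.
\end{prop}

\begin{proof}
Use Lemma \ref{lem:union} and a collar to write $\partial B_j=W\cup(F\times I)\cup W'$. Then $B_j$ is an $h$-cobordism from $W$ to $W'$, and (S) applies.
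\end{proof}

\begin{prop}[Reflection in a homology torus]\label{prop:block}
Let $X$ be a homology torus and $\alpha\colon H_1(X)\to H_1(T^m)$ an isomorphism. There is a compact $n$-manifold $P$, with a locally linear involution having fixed point set $X\subset\operatorname{int}P$, and an equivariant map
\[
q\colon P\to T^m\times[-1,1]
\]
which is a homotopy equivalence, restricts to a homeomorphism of the boundaries, and induces $\alpha$ on $H_1(X)$.
\end{prop}

\begin{proof}
The commutator subgroup of $\pi_1(X)$ is the fundamental group of an acyclic space, so it is perfect. By (P) we may form $V=(X\times I)^+$. Its universal cover is acyclic, hence contractible, so $V$ is a filling of Type 2 with boundary $X\times\{0,1\}$. By Lemma \ref{lem:union}, $DV\cong T^n$.

Take copies $V_i$ of $V$, for $i\in\bZ$. Glue $V_i$ to $V_{i+1}$ by the identity along $X\times\{0\}$ if $i$ is even, and along $X\times\{1\}$ if $i$ is odd. The resulting chain $N$ is a connected infinite cyclic cover of $DV\cong T^n$, and so
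\[
N\cong T^m\times\bR .
\]
Exchanging each $V_i$ with $V_{1-i}$ defines a locally linear involution $r$ of $N$. It fixes $X=V_0\cap V_1$ and exchanges the two sides $N_+$ and $N_-$ of $X$. Since $V_0$ is a retract of $N$, the map $H_1(X)\cong H_1(V_0)\to H_1(N)$ is a split injection of groups isomorphic to $\bZ^m$, hence an isomorphism. After a linear change of coordinates in $T^m$, the projection $\pr\colon N\to T^m$ induces $\alpha$ on $H_1(X)$.

Choose $t$ with $X\subset T^m\times(-t,t)$. Neither side of $X$ is compact, so the connected sets $T^m\times[t,\infty)$ and $T^m\times(-\infty,-t]$ lie on opposite sides. Say the first lies in $N_+$. Put
\[
U=T^m\times(t,\infty),\qquad P=N\setminus(U\cup rU).
\]
Then $P$ is a compact invariant manifold, bounded by $T^m\times\{t\}$ and its mirror image. Both $P$ and $T^m\times\{t\}$ are deformation retracts of $N$, so the inclusion $T^m\times\{t\}\to P$ is a homotopy equivalence.

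Choose a continuous function $u\colon P\cap N_+\to[0,1]$ equal to $0$ on $X$ and to $1$ on $T^m\times\{t\}$. Define $q=(\pr,u)$ on $P\cap N_+$, and extend equivariantly. Then $q$ maps $T^m\times\{t\}$ homeomorphically to $T^m\times\{1\}$. It is therefore a homeomorphism on the boundary and a homotopy equivalence. On $X$ it is $(\pr,0)$.
\end{proof}

\begin{remark}
Both arguments have classical ancestors. Proposition \ref{prop:unique} imitates the proof that a compact contractible manifold is determined by its boundary, in which the union of two of them is a sphere and bounds a ball. The infinite chain in Proposition \ref{prop:block} comes from Freedman's proof that homology $3$-spheres bound contractible $4$-manifolds; see \cite{F} and \cite[9.3C]{FQ}. There one must compactify the chain and prove that the result is a manifold. Here the chain covers a torus, which identifies it at once. This is what removes the need for a separate treatment of $3$-dimensional homology tori.
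\end{remark}

\section{Classification of involutions}

We now allow any $n\ge2$.

\begin{prop}[Realization]\label{prop:realize}
Every marked $m$-manifold $(F,\mu)$ is isomorphic to the marked fixed point set of a locally linear involution on $T^n$.
\end{prop}

\begin{proof}
Take the linear model of the same Type, with marked fixed point set $(F_0,\mu_0)$ and orbit space $W_0$, and match the components of $F$ with those of $F_0$. The group $\Aut(\bZ^m)$ is transitive on subgroups of index two, so we may assume that $\mu$ and $\mu_0$ have the same image. For each component $X$ of $F$, with corresponding component $T^m$ of $F_0$, there is then an isomorphism $\alpha\colon H_1(X)\to H_1(T^m)$ with $\mu_0\alpha=\mu$ on $H_1(X)$.

If $m\le2$, then $X$ is a torus and $\alpha$ is induced by a homeomorphism, so the linear model itself will do.

If $m\ge3$, replace the neighborhood $T^m\times[-1,1]$ of each fixed torus by the corresponding manifold $P$ of Proposition \ref{prop:block}, attached by $q|_{\partial P}$. This yields a closed manifold $T'$ with a locally linear involution whose fixed point set is $F$. The maps $q$, extended by the identity, give an equivariant map $Q\colon T'\to T^n$. It is a homotopy equivalence, being glued from homotopy equivalences along collared boundaries. By (R), $T'\cong T^n$.

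Let $W'$ be the orbit space of $T'$. By Proposition \ref{prop:orbit}, $Q$ induces a surjection $\pi_1(W')\to\pi_1(W_0)$ between groups isomorphic to $\bZ^m$, hence an isomorphism. Under this isomorphism the marking of $F$ is $\mu_0\alpha=\mu$ on each component.
\end{proof}

\begin{thm}\label{thm:main}
For every $n\ge2$, passing to the marked fixed point set is a bijection from the equivariant homeomorphism classes of locally linear involutions on $T^n$ with codimension-one fixed point set to the isomorphism classes of marked $(n-1)$-manifolds. In particular, the possible fixed point sets are exactly the homology tori and the pairs of homology tori.
\end{thm}

\begin{proof}
The map is defined by Proposition \ref{prop:orbit} and is onto by Proposition \ref{prop:realize}. By Lemma \ref{lem:recover}, it remains to see that the marked fixed point set determines the orbit space $W$. For $n\ge4$ this is Proposition \ref{prop:unique}.

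For $n\le3$ it suffices to show that $W$ is an $I$-bundle over $T^m$, since up to homeomorphism there is one such bundle of each Type. If $n=2$, then $W$ is a compact surface with fundamental group $\bZ$, and this is clear. Let $n=3$. As $W$ is aspherical, an embedded $2$-sphere bounds a homotopy ball, which lifts to $T^3$ and then to $\bR^3$ and so is a ball. There is no two-sided projective plane, since $\pi_1(W)=\bZ^2$ is torsion-free. A compact $P^2$-irreducible $3$-manifold with fundamental group $\bZ^2$ is an $I$-bundle over $T^2$ \cite[Theorem 10.6]{H}.
\end{proof}

For PL involutions on $T^3$ the classification goes back to Kwun and Tollefson \cite{KT}.

Finally we determine how much is lost by forgetting the marking. For a homology torus $X$, let $A_X\subset\Aut(H_1(X))$ be the group of automorphisms induced by homeomorphisms.

\begin{cor}\label{cor:count}
Let $X$ and $Y$ be homology tori.
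\begin{enumerate}
\item The classes of involutions with fixed point set homeomorphic to $X\sqcup Y$ correspond to the double cosets $A_Y\phi A_X$ of isomorphisms $\phi\colon H_1(X)\to H_1(Y)$. If $X$ and $Y$ are homeomorphic, we take $Y=X$ and also identify the double cosets of $\phi$ and $\phi^{-1}$.
\item The classes of involutions with fixed point set homeomorphic to $X$ correspond to the $A_X$-orbits of nonzero elements of $H_1(X;\bZ_2)$.
\end{enumerate}
In particular, the fixed point set determines the involution if some component $X$ has $A_X=\Aut(H_1(X))$. This holds if some component is a standard torus, and so always when $n\le3$.
\end{cor}

\begin{proof}
Up to $\Aut(\bZ^m)$, a marking of $X\sqcup Y$ is the same as the isomorphism $\phi=(\mu|_{H_1(Y)})^{-1}\mu|_{H_1(X)}$. Likewise a marking of $X$ is the same as a lattice containing $H=H_1(X)$ with index two. Such a lattice is $H+\bZ\cdot\frac12v$, for a unique nonzero class of $v$ in $H/2H$. Now divide by the homeomorphisms of the fixed point set and apply Theorem \ref{thm:main}.
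\end{proof}

\begin{prop}[The marking is necessary]\label{prop:example}
For each $n\ge4$ there is a homology torus $X$ such that $T^n$ has infinitely many inequivalent locally linear involutions with fixed point set $X\sqcup X$, and at least two with fixed point set $X$.
\end{prop}

\begin{proof}
We first find $X$ such that $A_X$ preserves a direct summand $Z$ of $H=H_1(X)$ with $0\ne Z\ne H$.

Let $E$ be the exterior of a hyperbolic knot with Alexander polynomial $1$, such as the Conway knot. Form $X_0$ from $T^2\times S^1$ by replacing $D^2\times S^1$ with $E$, gluing the meridian to the factor $S^1$ and the longitude to $\partial D^2$. The gluing map extends to a map $E\to D^2\times S^1$, and so to a map $X_0\to T^3$. The induced $\bZ^3$-cover of $X_0$ is obtained from $\bR^3$ by replacing copies of $D^2\times\bR$ with the infinite cyclic cover of $E$, which is acyclic. By Mayer--Vietoris this $\bZ^3$-cover is acyclic, so $X_0$ is a homology torus.

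The torus decomposition of $X_0$ has two pieces, the hyperbolic piece $E$ and a Seifert fibered piece. By the uniqueness of that decomposition \cite{JS,J}, every homeomorphism of $X_0$ preserves $E$ up to isotopy. For $m=3$, take $X=X_0$ and let $Z$ be the image of $H_1(E)$. For $m>3$, take $X=X_0\times T^{m-3}$ and $Z=H_1(T^{m-3})$. The group $\pi_1(X_0)$ is a proper amalgam with the centerless factor $\pi_1(E)$, so it is centerless. Hence in this case $Z$ is the image of the center of $\pi_1(X)$, and is again preserved.

Now $Z/2Z$ is a proper nonzero invariant subspace of $H_1(X;\bZ_2)$, so there are at least two orbits in Corollary \ref{cor:count}(2).

For Type 2, the isomorphism class of $H/(Z+\phi Z)$ is unchanged when $\phi$ is replaced by $a\phi^{\pm1}b$ with $a,b\in A_X$. Choose a basis $e_1,\dots,e_m$ of $H$ whose initial members span $Z$. For $d\ge1$, let $\phi_d$ send $e_1$ to $e_1+de_m$ and fix the other basis elements. The torsion subgroup of $H/(Z+\phi_dZ)$ has order $d$. By Corollary \ref{cor:count}(1), the $\phi_d$ give pairwise inequivalent involutions.
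\end{proof}

\begin{remark}
The error in \cite{E} lies in its Propositions 4.3 and 4.7, which compare two fillings without requiring them to induce the same marking. With that requirement added they follow, for $n\ge4$, from Proposition \ref{prop:unique}.
\end{remark}

\end{document}
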